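\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
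\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\HN}{\operatorname{HN}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\dl}[1]{\frac{\diff #1}{#1}}

\begin{document}

\title[Singular filtered calculus and crossed products]{Singular filtered calculus and crossed products on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For weighted H\"ormander vector fields on any manifold, we prove that the Debord--Skandalis ideal of the adiabatic $C^*$-algebra is a crossed product by $\R$ of the $C^*$-algebra of pseudodifferential operators of order $0$. The action may be defined by any injective self-adjoint realization of a maximally hypoelliptic differential operator, and maximal hypoellipticity is necessary. This frees a theorem of Cren from its assumptions of constant rank, compactness and positivity. The construction uses almost orthogonality and Landstad duality in place of heat kernels and stratifications of the unitary dual.
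\end{abstract}
\maketitle

\section*{Introduction}

This article concerns the $C^*$-algebras attached to vector fields satisfying H\"ormander's condition on a manifold $M$. The iterated brackets of such fields define a filtration $\F$ of the module of vector fields. If each step of $\F$ comes from a subbundle, we have a filtered manifold $(M,H)$, with a tangent groupoid $\T_HM$ and a pseudodifferential calculus built on it \cite{vEY}. In general the ranks jump, as they already do for the Grushin fields $\partial_x,x\partial_y$. The calculus of these singular filtrations is due to Androulidakis, Mohsen and Yuncken \cite{AMY}, who used it to prove the Helffer--Nourrigat conjecture. It gives rise to two extensions. The first contains the norm closure of the compactly supported operators of order $0$:
$$\xymatrix{0\ar[r]&\K\ar[r]&\Psi^*_\F(M)\ar[r]&\Sigma_\F(M)\ar[r]&0.}$$
The second contains the ideal of the adiabatic $C^*$-algebra on which the trivial representations of the osculating groups vanish:
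$$\xymatrix{0\ar[r]&C_0(\R^*_+,\K)\ar[r]&J_\F(M)\ar[r]&C^*_0(\mathcal T\F)\ar[r]&0.}$$
The elements of $J_\F(M)$ are families $(a_t)_{t>0}$ of compact operators, and the zoom action of $\R^*_+$ rescales $t$. For a filtered manifold, $J_\F(M)=C^*_0(\T^+_HM)$.

In the classical calculus, Debord and Skandalis found that the second extension is a crossed product of the first by $\R$, see \cite[Rem. 4.10]{DS1} and \cite{DS2}. Cren \cite{Cren} proved this for compact filtered manifolds, the action being given by a positive Rockland differential operator of even order. He left the non-compact case open, even for symbols \cite[end of Section 5]{Cren}.

We treat every manifold and every singular filtration, and we determine the differential operators which can define the action. Let $\Delta$ be a self-adjoint realization on $L^2(M)$ of a differential operator of filtered order $q\geq1$, and put $\Lambda=|\Delta|^{1/q}$. Our main result, Theorem \ref{main}, is that $P\otimes\varphi\mapsto(P\varphi(t\Lambda))_{t>0}$ defines an isomorphism
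$$\Psi^*_\F(M)\rtimes_{\Ad\Lambda^{\ii s}}\R\;\cong\;J_\F(M)$$
\emph{if and only if $\Delta$ is injective and maximally hypoelliptic}. Such operators always exist. The isomorphism respects the two extensions and carries the dual action to the zoom action. Nothing is assumed at infinity: the boundary conditions are arbitrary, $\Delta$ need not be semibounded, and $0$ may belong to its spectrum. We deduce that $J_\F(M)\rtimes\R^*_+\cong\Psi^*_\F(M)\otimes\K$, and that the action is independent of $\Delta$ up to exterior equivalence. We also show that the KK-equivalence with the classical calculus, which is a corollary in \cite{Cren}, fails for singular filtrations.

The proof in \cite{Cren} rests on the complex powers of Dave and Haller \cite{DH}, which were constructed for closed filtered manifolds, and on an induction over the strata of the unitary dual. We use neither. Our main step is to show that the semiclassical resolvent of a power of $\Delta$ belongs locally to the adiabatic algebra. For this we combine a Sobolev representation formula with the fact that a $C^*$-algebra is stable under inverses. Landstad's theorem \cite{Landstad} then makes $J_\F(M)$ a crossed product, and we identify the coefficient algebra with the Cotlar--Stein lemma.

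The unitaries $(t\Lambda)^{\ii s}$, and the description of operators as integrals over the zoom action, go back to \cite{DS1}. For filtered manifolds, Ewert \cite{Ewert} realized $\Psi^*_H(M)$ as a generalized fixed point algebra and proved its Morita equivalence with $C^*_0(\T_H^+M)\rtimes\R^*_+$. Our averaging arguments are in the same spirit. Mohsen \cite{MohsenFC} studied functional calculus on Connes' tangent groupoid. In the singular case, Cren \cite{CrenHN} has extended the stratification of \cite{Cren} to the Helffer--Nourrigat cone and applied it to the calculus of \cite{AMY}. To our knowledge, the isomorphism above had not been obtained when the ranks jump. Sections \ref{s:filt} and \ref{s:ad} are essentially background from \cite{AS,AMY}, in the concrete form that we need.

\section{Singular filtrations and the Rockland condition}\label{s:filt}

Let $M$ be a second countable Hausdorff manifold of positive dimension, without boundary. We fix a smooth positive density and write $\K\subset\B$ for the compact and the bounded operators on $L^2(M)$. We put $\R_+=[0,\infty)$ and $\R_+^*=(0,\infty)$.

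\begin{definition}
Let $(Y_i)$ be a family of real vector fields whose supports form a locally finite family, and let $(v_i)$ be a bounded family of positive integers. Assume that the $Y_i$ and their iterated brackets span every tangent space. The associated \emph{singular filtration} is $\F=(\F^j)_{j\geq0}$, where $\F^j$ is the $C_c^\infty(M,\R)$-span of the brackets $[Y_{i_1},[\dots,Y_{i_l}]]$ with $l\geq 1$ and $v_{i_1}+\dots+v_{i_l}\leq j$.
\end{definition}

We have $[\F^i,\F^j]\subset\F^{i+j}$. By cutting off local generators, one sees that filtered manifolds, and more generally the filtered foliations of \cite{AMY}, are of this form. We do not bound the length of the brackets needed to span. It is bounded on compact sets, so the local results of \cite{AMY} apply.

A \emph{frame} over a relatively compact open set $U$ is a finite family $X_i\in\F^{w_i}$, $1\leq i\leq n$, with weights $w_i\geq1$, such that every $Y\in\F^j$ can be written on $U$ as $\sum_{w_i\leq j}g_iX_i$ with $g_i$ smooth. Every such $U$ has a frame. No linear independence is required.

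Let $\Diff^k$ be the space of differential operators which are locally sums of monomials $gX_{i_1}\cdots X_{i_l}$, $l\geq0$, of weight $w_{i_1}+\dots+w_{i_l}\leq k$. It is stable under formal adjoints, and $[\Diff^k,C^\infty(M)]\subset\Diff^{k-1}$.

The osculating Lie algebra at $x$ is $\g_x=\bigoplus_{j\geq1}\F^j/(\F^{j-1}+\mathfrak m_x\F^j)$, where $\mathfrak m_x$ is the ideal of functions vanishing at $x$. We write $[Y]_{j,x}$ for the class of $Y\in\F^j$. Consider the linear forms on $\g_x$ given by
$$[Y]_{j,x}\longmapsto\lim_{k\to\infty}t_k^j\langle\zeta_k,Y(x_k)\rangle,\qquad x_k\to x,\quad t_k\to0^+,\quad\zeta_k\in T^*_{x_k}M.$$
By Kirillov's theory they define a set $\HN_x$ of irreducible unitary representations of the simply connected group of $\g_x$, the \emph{Helffer--Nourrigat cone}. For $\pi\in\HN_x$, the symbol $\sigma^k(D,\pi)$ of $D\in\Diff^k$ acts on the smooth vectors of $\pi$. It is obtained by keeping the monomials of weight $k$ and replacing $g$ by $g(x)$ and $X_i$ by $\diff\pi([X_i]_{w_i,x})$. It is shown in \cite{AMY} that this is well defined. That paper also constructs local Sobolev spaces $H^s_\F$, for which $H^0_\F=L^2_{loc}$ and $\Diff^kH^k_\F\subset L^2_{loc}$.

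\begin{theorem}[Androulidakis, Mohsen, Yuncken \cite{AMY}]\label{HN}
For $\Delta\in\Diff^q$ the following are equivalent.
\begin{enumerate}
\item For all $s\in\R$ and all distributions $u$, $\Delta u\in H^s_\F$ implies $u\in H^{s+q}_\F$.
\item For all $x$ and all non-trivial $\pi\in\HN_x$, $\sigma^q(\Delta,\pi)$ is injective on smooth vectors.
\end{enumerate}
\end{theorem}

Such an operator is called \emph{maximally hypoelliptic of order $q$}. A \emph{self-adjoint realization} of a differential operator is a self-adjoint operator on $L^2(M)$ which extends its action on $C_c^\infty(M)$. A realization acts on its domain in the sense of distributions, and we denote it by the same letter.

\begin{proposition}\label{exist}
Every singular filtration admits a maximally hypoelliptic operator of positive order with an injective self-adjoint realization.
\end{proposition}

\begin{proof}
Let $k$ be a common multiple of the $v_i$ and take the Friedrichs extension of
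$$\Delta=1+\sum_i\big(Y_i^{k/v_i}\big)^*Y_i^{k/v_i}\in\Diff^{2k}.$$
A smooth vector killed by $\sigma^{2k}(\Delta,\pi)$ is killed by a power of each skew-symmetric operator $\diff\pi([Y_i]_{v_i,x})$, hence by that operator itself. The classes $[Y_i]_{v_i,x}$ generate $\g_x$, so the vector is invariant. It is therefore zero if $\pi$ is irreducible and non-trivial.
\end{proof}

\section{The adiabatic algebra}\label{s:ad}

Fix a frame $X$ over $U$. For $x\in M$, $\xi\in\R^n$ and $t\in\R$ put
$$\gamma(x,\xi,t)=\exp\Big(\sum_i\xi_it^{w_i}X_i\Big)x,\qquad\delta_\lambda\xi=(\lambda^{w_i}\xi_i)_i.$$
The next lemma is the bisubmersion property of \cite{AS,AMY}.

\begin{lemma}\label{lift}
There are an open neighborhood $\UU\subset\gamma^{-1}(U)$ of $U\times\R^n\times\{0\}$ in $U\times\R^n\times\R$ and a smooth map $\Theta\colon\UU\to GL_n(\R)$ such that
\begin{equation}\label{theta}
\partial_{\xi_j}\gamma=\sum_k\Theta_{jk}\,t^{w_k}X_k(\gamma).
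\end{equation}
Every $Y\in\F^j$ has a lift $\widetilde Y=\sum_kh_k\partial_{\xi_k}$ on $\UU$ with $\widetilde Y(u\circ\gamma)=(t^jYu)\circ\gamma$ for smooth $u$. Linear combinations of these lifts are complete on $\{t=0\}$.
\end{lemma}

\begin{proof}
Put $Z=\sum\xi_it^{w_i}X_i$ and $x_s=\exp(sZ)x$. We work on the open set where $x_s\in U$ for $0\leq s\leq1$. On $U$ write $[X_i,X_j]=\sum_{w_k\leq w_i+w_j}c_{ij}^kX_k$. Then
$$[Z,t^{w_j}X_j]=\sum_kN_{jk}t^{w_k}X_k,\qquad N_{jk}=\sum_i\xi_it^{w_i+w_j-w_k}c_{ij}^k.$$
The vectors $V_j(s)=\diff\exp((1-s)Z)\big(t^{w_j}X_j(x_s)\big)$ satisfy
$$V_j'(s)=\sum_kN_{jk}(x_s)V_k(s),\qquad V_j(1)=t^{w_j}X_j(\gamma),\qquad\partial_{\xi_j}\gamma=\int_0^1V_j(s)\diff s.$$
Solving this linear system gives \eqref{theta} with $\Theta$ smooth. At $t=0$ we have $\Theta=\int_0^1e^{(s-1)N}\diff s$. There $N_{jk}$ is a polynomial in $\xi$, homogeneous of degree $w_k-w_j$ for $\delta$, and it vanishes unless $w_k>w_j$. So $\Theta$ is unipotent at $t=0$, and $(\Theta^{-1})_{jk}$ is a homogeneous polynomial of the same degree. Let $\UU$ be the set where $\Theta$ is invertible.

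If $Y=\sum_{w_i\leq j}g_iX_i$, take $h_k=\sum_it^{j-w_i}(g_i\circ\gamma)(\Theta^{-1})_{ik}$. At $t=0$ the function $h_k$ involves only the $\xi_l$ with $w_l<w_k$. The flow equations are thus triangular, which gives completeness.
\end{proof}

\begin{definition}
Let $\A$ be the set of families of operators $a=(a_t)_{t>0}$ with the following two properties. The kernel of $a$ is smooth on $M\times M\times\R^*_+$ and vanishes outside $K\times K\times(0,T]$, for some compact $K$ and some $T$. For small $t$,
\begin{equation}\label{basic}
a_tu(x)=\int_{\R^n}f(x,\xi,t)\,u(\gamma(x,\xi,t))\diff\xi,
\end{equation}
for some frame over some $U$ and some $f\in C_c^\infty(U\times\R^n\times\R_+)$.
\end{definition}

By \eqref{theta}, $\gamma$ is a submersion in $\xi$ on $\UU\cap\{t>0\}$. So the kernel of \eqref{basic} is smooth for small $t>0$, and every $f$ occurs. We use the notations
$$\|a\|=\sup_{t>0}\|a_t\|,\qquad\alpha_\lambda(a)_t=a_{\lambda t},\qquad\dot a=t\partial_ta.$$
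The action $\alpha$ of $\R^*_+$ is the \emph{zoom action}.

\begin{proposition}\label{algebra}
\begin{enumerate}
\item The germs at $t=0$ of the form \eqref{basic} are the same for all frames over $U$.
\item $\A$ is a $*$-subalgebra of $C_b(\R^*_+,\K)$. It is stable under left and right multiplication by $C^\infty(M\times\R_+)$ and by $t^kD$ for $D\in\Diff^k$.
\item As $t\to0$, $a_t$ converges strongly to multiplication by $\eps(a)=\int f(\cdot,\xi,0)\diff\xi$. Every $\chi\in C_c^\infty(M)$ is $\eps(e)$ for some $e\in\A$ with $\|e\|\leq2\|\chi\|_\infty$.
\item $\A$ is stable under $\alpha$ and under $a\mapsto\dot a$, and $\eps(\dot a)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\A(X)$ be the space of germs \eqref{basic}. If $X'$ is another frame over $U$, with map $\gamma'$, let $\A(X,X')$ be the space of germs
$$\iint F(x,\xi,\xi',t)\,u\big(\gamma'(\gamma(x,\xi,t),\xi',t)\big)\diff\xi\diff\xi',$$
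with $F$ smooth and compactly supported over $U$. The time one flow of $\sum\xi'_l\widetilde{X'_l}$ is a diffeomorphism $(x,\xi,\xi',t)\mapsto(x,\kappa,\xi',t)$ between two neighborhoods of $\{t=0\}$, and
$$\gamma'(\gamma(x,\xi,t),\xi',t)=\gamma(x,\kappa,t).$$
Taking $\kappa$ as a variable and integrating out $\xi'$ gives $\A(X,X')\subset\A(X)$. Amplitudes of the form $f(x,\kappa,t)\rho(\xi')$ with $\int\rho=1$ give the opposite inclusion. The inverse of $\gamma(\cdot,\xi,t)$ is $\gamma(\cdot,-\xi,t)$. Hence $\A(X)^*=\A(X)$ and $\A(X,X')^*=\A(X',X)$, and (1) follows.

By (1), any two elements of $\A$ can be written in one frame $X$ over a large $U$. Their product has its germ in $\A(X,X)=\A(X)$, so $\A$ is a $*$-algebra. Multiplication by functions only changes $f$. Right multiplication by $t^jY$, $Y\in\F^j$, applies the transpose of $\widetilde Y$ to $f$. Left multiplication follows by taking adjoints.

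As $t\to0$, the operators $u\mapsto u\circ\gamma(\cdot,\xi,t)$ tend strongly to $1$ and their norms tend to $1$, locally uniformly in $\xi$. This gives the boundedness in (2) and the limit in (3). For $e$ we take the amplitude $\chi(x)\rho(\xi)$, with $\rho\geq0$ of integral $1$, and cut it off at small $t$.

Finally $\alpha_\lambda(a)$ has the amplitude
$$f_\lambda(x,\xi,t)=\lambda^{-\sum w_i}f(x,\delta_\lambda^{-1}\xi,\lambda t),$$
whose integral in $\xi$ at $t=0$ is independent of $\lambda$. Differentiating at $\lambda=1$ gives (4).
\end{proof}

Let $A$ be the closure of $\A$ in $C_b(\R^*_+,\K)$. It contains the ideal $I=C_0(\R^*_+,\K)$. The action $\alpha$ is continuous on $A$, since $\|\alpha_\lambda(a)-a\|\leq|\log\lambda|\,\|\dot a\|$. The strong limit at $t=0$ extends $\eps$ to a $*$-homomorphism $A\to C_0(M)$.

\begin{remark}
The algebra $A$ is the $C^*$-algebra of the adiabatic foliation of \cite{AMY}, divided by the elements that vanish for all $t>0$. We do not use the groupoids with a blown-up unit space of \cite{MohsenMicro}. For a filtered manifold we can take local bases as frames, and $\gamma$ gives the exponential charts of the tangent groupoid. Then $\A$ is the smooth convolution algebra of $\T^+_HM$. As $C^*(\T_H^+M)$ is a continuous field over $\R_+$ \cite{LR}, we get $A=C^*(\T^+_HM)$.
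\end{remark}

The following description of $A/I$ is needed only for the necessity part of the main theorem and for Example \ref{circle}.

\begin{theorem}[{\cite[Section 2]{AMY}}]\label{reps}
For $\pi\in\HN_x$, the formula
$$\pi(a)=\int f(x,\xi,0)\,\pi\Big(\exp\sum_i\xi_i[X_i]_{w_i,x}\Big)\diff\xi$$
defines a representation of $A$. For $a\in\A$ and $D\in\Diff^k$ we have $\pi(t^kDa)=\sigma^k(D,\pi)\pi(a)$. Moreover $\limsup_{t\to0}\|a_t\|=\sup_{x\in M,\,\pi\in\HN_x}\|\pi(a)\|$.
\end{theorem}

\section{The ideal \texorpdfstring{$J$}{J} and a representation formula}

\begin{definition}
We put $J=J_\F(M)=\ker\eps\subset A$, $\J=J\cap\A$ and $C^*_0(\mathcal T\F)=J/I$.
\end{definition}

By Proposition \ref{algebra}(3), $\J$ is dense in $J$. Since $I$ is an essential ideal, the multiplier algebra $\m(A)$ consists of the bounded families of operators which multiply $A$ into itself on both sides. The same holds for $\m(J)$.

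Let $\D=\sum_{k\geq1}t^k\Diff^k$. Note that $t\in\D$. Products of spaces will denote linear spans of products.

\begin{proposition}\label{factor}
We have $\J=\A\D=\D\A$.
\end{proposition}

\begin{proof}
A family in $\A\D$ tends to $0$ on $C_c^\infty(M)$ as $t\to0$, so it lies in $\J$. Conversely let $a\in\J$. Since $f(x,\cdot,0)$ has integral zero, for small $t$ we can write $f=tf_0+\sum_j\partial_{\xi_j}f_j$, where $f_0,\dots,f_n$ are smooth and compactly supported. Integrate by parts and use \eqref{theta}. We find $b_k\in\A$ such that $a-b_0t-\sum_{k\geq1}b_kt^{w_k}X_k$ vanishes for small $t$. This difference is $t$ times an element of $\A$. Thus $\J=\A\D$, and taking adjoints gives the other equality.
\end{proof}

We now construct approximate units whose derivatives factor through differential operators of one prescribed order. Once integrated in $t$, this becomes a Sobolev representation formula.

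\begin{proposition}\label{sobolev}
Let $V\subset M$ be open and relatively compact. There is an integer $p_V\geq1$ with the following property. For every positive multiple $p$ of $p_V$ and every $\chi\in C_c^\infty(V)$, there are $e,b_1,\dots,b_l\in\A$ and compactly supported $D_1,\dots,D_l\in\Diff^p$ such that
$$\eps(e)=\chi,\qquad-\dot e=\sum_{i=1}^lb_i\,t^pD_i.$$
\end{proposition}

\begin{proof}
Choose $e_0\in\A$ such that $\chi_0=\eps(e_0)$ equals $1$ on $V$, and a compact $K$ such that its kernels are supported in $K\times K$. Take a frame $X_1,\dots,X_n$ over some $U\supset K$ and put $p_V=w_1\cdots w_n$. Given $p$ and $\chi$, set
$$k=(n+1)p,\qquad d=\chi_0-e_0,\qquad e=\chi(\chi_0^k-d^k).$$
Then $e\in\A$, and $\eps(e)=\chi$ because $d_t\to0$ strongly.

Proposition \ref{factor} gives $\A\D^j=\D^j\A$ for all $j$. Since $d\A+\A d\subset\J$, multiplication by $d$ on either side maps $\A\D^j$ into $\A\D^{j+1}$. As $\dot e_0\in\J$, we get
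$$\dot e=\chi\sum_{i=0}^{k-1}d^i\dot e_0d^{k-1-i}\in\A\D^k.$$
So $\dot e$ is a sum of terms $b\,t^jD$ with $b\in\A$, $j\geq k$ and $D\in\Diff^j$. Multiply on the right by a function in $C_c^\infty(U)$ equal to $1$ on $K$. This does not change $\dot e$, and it allows us to assume that each $D$ is a monomial $gX_{i_1}\cdots X_{i_h}$ of weight at most $j$, with $g\in C_c^\infty(U)$.

Let $\chi_1\in C_c^\infty(M)$ equal $1$ on $U$. It remains to prove that
$$D\in\Diff^{j-p}\chi_1+\sum_{i=1}^n\Diff^{j-p}X_i^{p/w_i}.$$
We argue by induction on $h$. If the weight of $D$ is at most $j-p$, we write $D=D\chi_1$. Otherwise the weight exceeds $np$, so some $X_i$ occurs at least $p/w_i$ times. Move $p/w_i$ of these factors to the right end. The commutators produce shorter monomials of weight at most $j$, to which the induction hypothesis applies.
\end{proof}

\section{Operators of order zero as integrals}

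Put $\omega(\lambda)=\min(\lambda,\lambda^{-1})$. For a family $z$ we write
$$P(z)=\int_0^\infty z_t\dl t$$
whenever all matrix coefficients of the integral converge absolutely. We use the Cotlar--Stein lemma in the following form.

\begin{lemma}\label{CS}
There is a constant $c_0$ with the following property. If $z\in C_b(\R^*_+,\B)$ satisfies $\|z_\tau^*z_t\|,\|z_\tau z_t^*\|\leq C^2\omega(\tau/t)$ for all $\tau,t$, then
$$\int_0^\infty|\langle z_tu,v\rangle|\dl t\leq c_0\,(C\|z\|)^{1/2}\|u\|\|v\|.$$
\end{lemma}

\begin{proof}
For a measurable function $h$ of modulus one, put $Z_j=\int_{2^j}^{2^{j+1}}h(t)z_t\dl t$. Both $\|Z_j^*Z_k\|$ and $\|Z_jZ_k^*\|$ are at most
$$\min\big(\|z\|^2,2C^22^{-|j-k|}\big)\leq2C\|z\|\,2^{-|j-k|/2}.$$
Apply \cite[Ch. VII, \S2]{Stein} to finite sums of the $Z_j$, with $h$ chosen so that $\langle h(t)z_tu,v\rangle\geq0$.
\end{proof}

\begin{proposition}\label{mult}
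Let $a\in\J$. For every $b\in\A$ there is $C$ such that
\begin{equation}\label{orth}
\|a_\tau b_t\|+\|b_ta_\tau\|\leq C\tau/t\qquad(\tau\leq t).
\end{equation}
The operator $P(a)$ exists and is bounded. As a constant family it belongs to $\m(J)$. The family $\big(\int_0^ta_\tau\dl\tau\big)_{t>0}$ belongs to $\m(A)$.
\end{proposition}

\begin{proof}
Write $a=\sum c_jt^{k_j}D_j$ with $k_j\geq1$, by Proposition \ref{factor}. Then
$$a_\tau b_t=\sum_j(\tau/t)^{k_j}c_{j,\tau}\,(t^{k_j}D_jb_t).$$
This identity, and the same one for $a^*$ and $b^*$, prove \eqref{orth}. In particular Lemma \ref{CS} applies to $a$, so both families in the statement are bounded. Their products with $b$ are $\int_0^\infty\alpha_\lambda(a)b\dl\lambda$ and $\int_0^1\alpha_\lambda(a)b\dl\lambda$. By \eqref{orth}, the first converges in $J$ if $b\in\J$, and the second converges in $A$ for all $b\in\A$. Products on the other side are treated by taking adjoints.
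\end{proof}

\begin{definition}
We let $\Psi^*=\Psi^*_\F(M)$ be the norm closure of $P(\J)$ in $\B$, and we put $\Sigma_\F(M)=\Psi^*/\K$.
\end{definition}

The space $P(\J)$ contains every kernel in $C_c^\infty(M\times M)$, so indeed $\K\subset\Psi^*$. It also contains $C_c^\infty(M)$, by the Calder\'on-type formula
\begin{equation}\label{calderon}
\eps(e)=P(-\dot e),\qquad e\in\A.
\end{equation}

Let us check that $\Psi^*$ is the usual algebra. In \cite{vEY,AMY}, a compactly supported operator has order $0$ if, modulo $C_c^\infty(M\times M)$, it is a finite sum of operators $P_1$ of the following kind. The family $P_t$ is given by \eqref{basic}, with $f$ replaced by a smooth family $k(x,\cdot,t)$ of distributions on $\R^n$. This family is compactly supported in $x$ and supported near $\xi=0$, and $k_\lambda-k$ is smooth for all $\lambda>0$.

\begin{proposition}
$P(\J)$ is the space of compactly supported operators of order $0$.
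\end{proposition}

\begin{proof}
Let $k$ be as above. Its Fourier transform in $\xi$ is homogeneous in the dual variable and $t$ outside a compact set, up to a Schwartz term \cite[Prop. 3.4]{AMY}. Hence $f=\partial_\lambda k_\lambda|_{\lambda=1}$ is smooth. Its integral in $\xi$ vanishes at $t=0$, so $t\partial_tP_t=a_t$ for $t\leq1$, with $a\in\J$. Therefore $P_1=g+\int_0^1a_t\dl t$, where $g(x)=\langle k(x,\cdot,0),1\rangle$. By \eqref{calderon} this lies in $P(\J)$.

Conversely let $a\in\J$. Replacing $a$ by $\alpha_\mu(a)$ with $\mu$ small does not change $P(a)$. So we may assume that \eqref{basic} holds for $t\leq1$, with $f$ supported near $\xi=0$. Put $k=\int_0^1f_\lambda\dl\lambda$. For a test function $\phi$, the integral $\int f(x,\xi,\lambda t)\phi(\delta_\lambda\xi)\diff\xi$ is smooth in $(x,t,\lambda)$ and vanishes at $\lambda=0$. Thus $k$ is a smooth family of distributions. It satisfies $k_\mu-k=\int_1^\mu f_\lambda\dl\lambda$, and $P_1=\int_0^1a_t\dl t$ differs from $P(a)$ by a smoothing operator.
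\end{proof}

The next criterion produces elements of $\Psi^*$ from families with no smoothness.

\begin{proposition}\label{molecule}
Let $y\in A$. Assume that for each $a\in\J$ there is $C$ such that
$$\|a_\tau y_t\|+\|y_ta_\tau\|\leq C\omega(\tau/t)\qquad(\tau,t>0).$$
Then $P(\chi y\chi)$ exists and belongs to $\Psi^*$ for every $\chi\in C_c^\infty(M)$.
\end{proposition}

\begin{proof}
First let $y\in A$ be arbitrary, fix $a,b\in\J$ and put $z^{\lambda,\mu}=\alpha_\lambda(a)\,y\,\alpha_\mu(b)$. By \eqref{orth} and Lemma \ref{CS}, for unit vectors $u,v$ we have
\begin{equation}\label{sandwich}
\int_0^\infty|\langle z^{\lambda,\mu}_tu,v\rangle|\dl t\leq C\big(\|y\|\,\|z^{\lambda,\mu}\|\big)^{1/2}\leq C'\|y\|,
\end{equation}
with constants depending only on $a$ and $b$. If $y\in\A$ then $z^{\lambda,\mu}\in\J$. By density, $P(z^{\lambda,\mu})\in\Psi^*$ for all $y\in A$. Applying \eqref{sandwich} to the pairs $(\dot a,b)$ and $(a,\dot b)$ shows that $P(z^{\lambda,\mu})$ is Lipschitz in $(\log\lambda,\log\mu)$.

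Now let $y$ satisfy the hypothesis, and choose $a=b$ with $P(a)=\chi$, by \eqref{calderon}. Then $\|z^{\lambda,\mu}\|\leq C\min(\omega(\lambda),\omega(\mu))$. So the left side of \eqref{sandwich} is at most $C(\omega(\lambda)\omega(\mu))^{1/4}$. Fubini's theorem gives
$$P(\chi y\chi)=\int_0^\infty\!\!\int_0^\infty P(z^{\lambda,\mu})\dl\lambda\dl\mu,$$
and the right side converges in the norm of $\Psi^*$.
\end{proof}

\section{Functional calculus of a maximally hypoelliptic operator}

In this section $\Delta$ is an injective self-adjoint realization of a maximally hypoelliptic operator of order $q\geq1$, and $\Lambda=|\Delta|^{1/q}$. If $p$ is a positive multiple of $2q$, then $L=\Lambda^p=\Delta^{p/q}$ is a self-adjoint realization of an element of $\Diff^p$. By Theorem \ref{HN}(1), $\dom L\subset H^p_\F$. The closed graph theorem then gives
\begin{equation}\label{maximal}
\|Du\|\leq C_D(\|u\|+\|Lu\|),\qquad u\in\dom L,
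\end{equation}
for every compactly supported $D\in\Diff^p$. These interior estimates are all that we use of maximal hypoellipticity.

\begin{proposition}\label{resolvent}
Let $V\subset M$ be open and relatively compact, let $p$ be a positive multiple of $2qp_V$, and put $r_t=(1+t^p\Lambda^p)^{-1}$. Let $T>0$ and $\chi\in C_c^\infty(V)$.
\begin{enumerate}
\item If $k\leq p$ and $D\in\Diff^k$ has compact support in $V$, then $t^kDr_t$ is uniformly bounded for $t\leq T$.
\item The operators $\chi r_t$ are compact, and $\|[\chi,r_t]\|\leq Ct$ for $t\leq T$.
\item For $\theta\in C_c^\infty(\R_+)$, the family $\theta r\chi=(\theta(t)r_t\chi)_{t>0}$ belongs to $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $e,b_i,D_i$ from Proposition \ref{sobolev}. Put $Q_0=e$, $Z_0=r$ and, for $1\leq i\leq l$,
$$Q_i=\int_0^1\lambda^p\alpha_\lambda(b_i)\dl\lambda\in A,\qquad Z_i=t^pD_ir.$$
By \eqref{maximal}, the $Z_i$ are uniformly bounded for $t\leq T$. For $u\in\dom L$, integrating $\dot e_\tau u$ against $\dl\tau$ from $0$ to $t$ gives $\chi u=e_tu+\sum_{i\geq1}Q_{i,t}t^pD_iu$. In other words
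\begin{equation}\label{rep}
\chi r=\sum_{i=0}^lQ_iZ_i.
\end{equation}
In particular $\chi r_t$ is compact.

Let $D\in\Diff^k$ with $k\leq p$. We have $t^kDQ_0\in\A$. For $i\geq1$ we have, in the sense of distributions,
$$t^kDQ_i=\int_0^1\lambda^{p-k}\alpha_\lambda(t^kDb_i)\dl\lambda.$$
This belongs to $A$ if $k<p$. If $k=p$ it belongs to $\m(A)$, by Proposition \ref{mult}, because $t^pDb_i\in\J$. Applying $t^kD$ to \eqref{rep}, with $\chi=1$ near the support of $D$, proves (1).

The ranges of $e_t$ and of the truncated integrals defining $Q_{i,t}$ lie in $C_c^\infty(M)$, and the graph of $L$ is weakly closed. The case $D=L$ above therefore shows that every $Q_{i,t}$ maps $L^2(M)$ into $\dom L$, and that
$$W_i:=(1+t^pL)Q_i\in\m(A),\qquad rW_i=Q_i.$$
Applying $1+t^pL$ to \eqref{rep} gives
\begin{equation}\label{almost}
\sum_{i=0}^lW_iZ_i=\chi+R,\qquad R=t^p[L,\chi]r.
\end{equation}
The operator $[L,\chi]\in\Diff^{p-1}$ has compact support in $V$, so $\|R_t\|\leq Ct$ for $t\leq T$, by (1). Multiplying \eqref{almost} by $r$ on the left gives $[\chi,r]=rR$. This proves (2).

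We do not know yet that the $Z_i$ are multipliers of $A$, and only their boundedness will be used for (3). Put $G=\sum_iW_iW_i^*$. This is a positive element of $\m(A)$, and $rG=\sum_iQ_iW_i^*\in A$. For $\eta>0$ the inverse $(G+\eta)^{-1}$ belongs to the $C^*$-algebra $\m(A)$. Hence
$$a^\eta:=rG(G+\eta)^{-1}\chi\in A.$$
By \eqref{almost},
$$r\chi-a^\eta=r\,\eta(G+\eta)^{-1}\Big(\sum_iW_iZ_i-R\Big).$$
Since $W_iW_i^*\leq G$, we have $\|\eta(G+\eta)^{-1}W_i\|\leq\eta^{1/2}$. Thus
$$\|r_t\chi-a^\eta_t\|\leq C(\eta^{1/2}+t)\qquad(t\leq1),$$
with $C$ independent of $\eta$. Let $\theta_\eta\colon\R_+\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in $[0,\eta]$. The family $r\chi$ is norm continuous with compact values, so $(1-\theta_\eta)\theta r\chi\in I$. Consequently $\theta_\eta\theta a^\eta+(1-\theta_\eta)\theta r\chi$ belongs to $A$. It converges uniformly to $\theta r\chi$ as $\eta\to0$.
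\end{proof}

\begin{corollary}
Let $a,b\in\J$, $\chi\in C_c^\infty(M)$, $\varphi\in C_c^\infty(\R^*_+)$ and $T>0$. There are $C$ and a positive multiple $p$ of $2q$ such that, with $r_t=(1+t^p\Lambda^p)^{-1}$ and for all bounded Borel functions $g$,
\begin{align}
\|a_\tau r_t\|+\|r_ta_\tau\|&\leq C\tau/t&&(\tau\leq t\leq T),\label{e1}\\
\|a_\tau g(\Lambda)b_t\|&\leq C\|g\|_\infty\,\omega(\tau/t)&&(\tau,t>0),\label{e2}\\
\|a_\tau\varphi(t\Lambda)\|+\|\varphi(t\Lambda)a_\tau\|&\leq C\omega(\tau/t)&&(\tau>0,\ t\leq T),\label{e3}\\
\|[\chi,\varphi(t\Lambda)]\|&\leq Ct&&(t\leq T).\label{e4}
\end{align}
\end{corollary}

\begin{proof}
We may assume that $a$ and $b$ vanish for $t\geq T$. Write each of $a,a^*,b,b^*$ as $\sum c_jt^{k_j}D_j$, with $k_j\geq1$ and $D_j$ compactly supported. Choose $V$ containing all these supports and that of $\chi$, and a multiple $p$ of $2qp_V$ larger than all the $k_j$. Proposition \ref{resolvent}(1) gives \eqref{e1}, for $b$ as well as for $a$.

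For $\tau\leq t$, \eqref{e2} follows from $a_\tau g(\Lambda)b_t=(a_\tau r_t)\,g(\Lambda)\,(1+t^pL)b_t$, since $(1+t^pL)b\in\A$. For $\tau\geq t$ we take adjoints.

For $\tau\leq t$, \eqref{e3} follows from \eqref{e1}. For $\tau\geq t$ write $\varphi(\nu)=\nu^p\varphi_1(\nu)$. Then $a_\tau\varphi(t\Lambda)=(t/\tau)^p(a_\tau\tau^pL)\varphi_1(t\Lambda)$, and likewise for $a^*$.

Finally $\varphi(t\Lambda)=h(r_t)$ for some $h\in C_c^\infty(\R)$. Since $\|[\chi,e^{\ii sr_t}]\|\leq|s|\,\|[\chi,r_t]\|$, Fourier inversion and Proposition \ref{resolvent}(2) give \eqref{e4}.
\end{proof}

From now on $\varphi(t\Lambda)$ also denotes the family indexed by $t>0$.

\begin{theorem}\label{calculus}
For $\varphi\in C_0(\R^*_+)$ and $\chi\in C_c^\infty(M)$ we have $\varphi(t\Lambda)\chi\in J$. The map $\varphi\mapsto\varphi(t\Lambda)$ is a non-degenerate $*$-homomorphism $C_0(\R^*_+)\to\m(J)$.
\end{theorem}

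\begin{proof}
Fix $V$ and $r$ as in Proposition \ref{resolvent}. We claim that $\theta r^k\chi\in A$ for all $k\geq1$, $\chi\in C_c^\infty(V)$ and $\theta\in C_c^\infty(\R_+)$. Choose $\chi',\theta'$ in the same spaces with $\chi'\chi=\chi$ and $\theta'\theta=\theta$. Then
$$\theta r^{k+1}\chi=(\theta'r^k\chi')(\theta r\chi)+\theta r^k[r,\chi']\chi,$$
and the last term lies in $I$ by Proposition \ref{resolvent}(2). The claim follows by induction. By Stone--Weierstrass, $\theta\varphi(t\Lambda)\chi\in A$ for all $\varphi\in C_0(\R_+)$.

Let $\varphi\in C_c(\R^*_+)$, and let $\psi\in C_c(\R_+)$ equal $1$ on an interval containing $0$ and $\supp\varphi$. For $t\geq1$ we have $\varphi(t\Lambda)\chi=\varphi(t\Lambda)\psi(\Lambda)\chi$. This tends to $0$ in norm as $t\to\infty$, because $\psi(\Lambda)\chi$ is compact and $\varphi(t\Lambda)\to0$ strongly. Hence $\varphi(t\Lambda)\chi\in A$. Its strong limit at $t=0$ is zero, so it lies in $J$. This extends to $\varphi\in C_0(\R^*_+)$ by density. Each $a\in\J$ equals $\chi a$ for some $\chi$. Taking adjoints for the other side, we get $\varphi(t\Lambda)\in\m(J)$.

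For non-degeneracy it suffices to show that, for $a\in\J$, both $1_{(n,\infty)}(t\Lambda)a_t$ and $1_{[0,1/n)}(t\Lambda)a_t$ tend to $0$ uniformly in $t$ as $n\to\infty$. The first has norm at most $n^{-q}\|t^q\Delta a\|$. For the second, fix $0<\eta<1$ and let $n\geq1/\eta$. If $t\leq\eta$, then \eqref{e1} with $T=1$ gives
$$\|1_{[0,1/n)}(t\Lambda)a_t\|\leq2\|r_{t/\eta}a_t\|\leq2C\eta.$$
If $t\geq\eta$, the norm is at most $\|1_{[0,1/(n\eta))}(\Lambda)a_t\|$. These projections tend strongly to $0$ because $\Lambda$ is injective, and $\{a_t:t\geq\eta\}$ is a compact subset of $\K$. So the convergence is uniform for $t\geq\eta$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\section{The crossed product of the pseudodifferential algebra}

We identify the dual of $\R$ with $\R^*_+$, so that the dual action on a crossed product multiplies a function $F(s)$ by $\lambda^{\ii s}$.

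\begin{theorem}[{Landstad \cite{Landstad}, see \cite[Thm. 7.8.8]{Pedersen}}]\label{landstad}
Let $\alpha$ be a continuous action of $\R^*_+$ on a $C^*$-algebra $J$. Let $\iota\colon C_0(\R^*_+)\to\m(J)$ be a non-degenerate $*$-homomorphism such that the unitaries $u_s=\iota(\nu\mapsto\nu^{\ii s})$ satisfy $\alpha_\lambda(u_s)=\lambda^{\ii s}u_s$. Let $B$ be the set of $S\in\m(J)$ such that
\begin{enumerate}
\item[(L1)] $S$ is fixed by $\alpha$;
\item[(L2)] $S\iota(\varphi)$ and $\iota(\varphi)S$ belong to $J$ for all $\varphi\in C_0(\R^*_+)$;
\item[(L3)] $s\mapsto u_sSu_s^*$ is norm continuous.
\end{enumerate}
Then $B$ is a $C^*$-algebra stable under $\Ad u$, and $F\mapsto\int F(s)u_s\diff s$ extends to an isomorphism $B\rtimes_{\Ad u}\R\to J$ which carries the dual action to $\alpha$.
\end{theorem}

Let $\Lambda$ be as in the previous section. By Theorem \ref{calculus}, this result applies to our ideal $J$ with $u_s=(t\Lambda)^{\ii s}$. Let $B_\Lambda$ be the resulting algebra. By (L1) its elements are constant families. Thus $B_\Lambda\subset\B$, and $\Ad u_s=\Ad\Lambda^{\ii s}$ on $B_\Lambda$. We have to identify this algebra.

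\begin{lemma}\label{cont}
Let $\Lambda_1,\Lambda_2$ be two operators as in the previous section, and $S\in\Psi^*$. Then $\|\Lambda_1^{\ii s}S\Lambda_2^{-\ii s}-S\|\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
We may take $S=P(a)$ with $a\in\J$. The difference is then $P(z^s)$, where
$$z^s=(t\Lambda_1)^{\ii s}a\,(t\Lambda_2)^{-\ii s}-a=\Lambda_1^{\ii s}a\Lambda_2^{-\ii s}-a.$$
Both groups $(t\Lambda_j)^{\ii s}$ are strictly continuous in $\m(J)$, so $\|z^s\|\to0$. Up to unitary factors on the left and on the right, each of the four terms of $(z^s_\tau)^*z^s_t$ has the form $a_\tau^*g(\Lambda_1)a_t$ with $|g|=1$. Similarly, those of $z^s_\tau(z^s_t)^*$ have the form $a_\tau g(\Lambda_2)a_t^*$. By \eqref{e2}, Lemma \ref{CS} applies with a constant independent of $s$. Hence $\|P(z^s)\|\leq C\|z^s\|^{1/2}$.
\end{proof}

\begin{proposition}\label{identify}
We have $B_\Lambda=\Psi^*$.
\end{proposition}

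\begin{proof}
Let $a\in\J$. By Proposition \ref{mult}, $P(a)$ is a multiplier of $J$ satisfying (L1). We have $P(a)=\chi P(a)\chi$ for some real $\chi\in C_c^\infty(M)$, so (L2) follows from Theorem \ref{calculus}. Lemma \ref{cont} gives (L3). Thus $\Psi^*\subset B_\Lambda$.

For the converse, let $\varphi\in C_c^\infty(\R^*_+)$ be real with $\int\varphi(\nu)^2\dl\nu=1$. By the spectral theorem, $\int\|\varphi(t\Lambda)v\|^2\dl t=\|v\|^2$. Hence
$$E_\varphi(y)=\int_0^\infty\varphi(t\Lambda)\,y_t\,\varphi(t\Lambda)\dl t$$
defines a contraction $E_\varphi\colon\m(J)\to\B$.

We claim that $E_\varphi(J)\subset\Psi^*$. Let $b\in\J$, choose $\chi\in C_c^\infty(M)$ with $\chi b=b\chi=b$, and put $y=\varphi(t\Lambda)\,b\,\varphi(t\Lambda)\in J$. This family vanishes for large $t$. By \eqref{e3} it satisfies the hypothesis of Proposition \ref{molecule}, so $P(\chi y\chi)\in\Psi^*$. By \eqref{e4}, the compact operators $y_t-\chi y_t\chi$ have norm $O(t)$, so $P(y-\chi y\chi)\in\K$. Therefore $E_\varphi(b)=P(y)\in\Psi^*$, and the claim follows by density.

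Now let $S\in B_\Lambda$. Choose $\psi\in C_c(\R^*_+)$ equal to $1$ on $\supp\varphi$. By (L2) and the claim,
$$E_\varphi(S)=E_\varphi(\psi(t\Lambda)S)\in\Psi^*.$$
Write $\varphi(\nu)=\int\widehat\varphi(s)\nu^{\ii s}\diff s$. Plancherel's formula in the variable $\log t$ gives
$$E_\varphi(S)=\int_\R\Lambda^{-\ii s}S\Lambda^{\ii s}\diff\mu_\varphi(s),$$
where $\mu_\varphi$ is the probability measure proportional to $|\widehat\varphi(s)|^2\diff s$. For $\varphi_n(\nu)=n^{-1/2}\varphi(\nu^{1/n})$ these measures concentrate at $0$. By (L3), $E_{\varphi_n}(S)\to S$ in norm. Thus $S\in\Psi^*$.
\end{proof}

We can now prove the main theorem. Functions on $\R^*_+$ are extended by $\varphi(0)=0$.

\begin{theorem}\label{main}
Let $\F$ be a singular filtration on a manifold $M$. Let $\Delta$ be a self-adjoint realization of an element of $\Diff^q$, $q\geq1$, and put $\Lambda=|\Delta|^{1/q}$. The following are equivalent.
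\begin{enumerate}
\item $\Delta$ is injective and maximally hypoelliptic of order $q$.
\item $\Delta$ is injective, $\beta_s=\Ad\Lambda^{\ii s}$ is a continuous action of $\R$ on $\Psi^*_\F(M)$, and
$$\Phi(F)_t=\int_\R F(s)\,(t\Lambda)^{\ii s}\diff s$$
defines an isomorphism $\Phi\colon\Psi^*_\F(M)\rtimes_\beta\R\to J_\F(M)$.
\item $J_\F(M)$ is contained in the closed linear span of the families $S\varphi(t\Lambda)$, where $S\in\B$ and $\varphi\in C_c(\R^*_+)$.
\end{enumerate}
Operators with these properties exist for every $(M,\F)$. For each of them, $\Phi$ carries the dual action to the zoom action and induces an isomorphism of extensions
$$\xymatrix{0\ar[r]&\K\rtimes\R\ar[r]\ar[d]^{\cong}&\Psi^*_\F(M)\rtimes\R\ar[r]\ar[d]^{\Phi}&\Sigma_\F(M)\rtimes\R\ar[r]\ar[d]^{\cong}&0\\
0\ar[r]&C_0(\R^*_+,\K)\ar[r]&J_\F(M)\ar[r]&C^*_0(\mathcal T\F)\ar[r]&0.}$$
\end{theorem}

\begin{proof}
Operators satisfying (1) exist by Proposition \ref{exist}. Theorem \ref{landstad} and Proposition \ref{identify} show that (1) implies (2), and that $\Phi$ is equivariant. The functions $F(s)=g(s)k\Lambda^{-\ii s}$, with $g\in C_c(\R)$ and $k\in\K$, span a dense subspace of $\K\rtimes\R$. For them $\Phi(F)_t=\big(\int g(s)t^{\ii s}\diff s\big)k$. So $\Phi(\K\rtimes\R)=I$, which gives the diagram.

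Assume (2). For $S\in\Psi^*$, the image of $F(s)=g(s)S$ is $S\varphi(t\Lambda)$, where $\varphi(\nu)=\int g(s)\nu^{\ii s}\diff s$ belongs to $C_0(\R^*_+)$. This gives (3).

Assume (3). A function $\varphi\in C_c(\R^*_+)$ satisfies $|\varphi(\nu)|\leq C\nu^q$. So for $a\in\J$ and $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{small}
\|a_tu\|^2\leq\eta\|u\|^2+C_\eta\|t^q\Delta u\|^2\qquad(u\in\dom\Delta,\ t>0).
\end{equation}
If $\Delta u=0$, then $u$ is killed by every compactly supported smooth kernel. Hence $\Delta$ is injective. Next, for $b\in\A$, \eqref{small} gives the following inequality in $A$:
$$(ab)^*(ab)\leq\eta\,b^*b+C_\eta\,(t^q\Delta b)^*(t^q\Delta b).$$
Let $\pi\in\HN_x$ be non-trivial, and let $v$ be a smooth vector with $\sigma^q(\Delta,\pi)v=0$. Choose $e\in\A$ with $\eps(e)(x)=1$. The formula of Theorem \ref{reps} shows that $v_\lambda=\pi(\alpha_\lambda(e))v$ tends to $v$ in the topology of smooth vectors as $\lambda\to0$. Applying $\pi$ to the inequality with $b=\alpha_\lambda(e)$, we get
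$$\|\pi(a)v_\lambda\|^2\leq\eta\|v_\lambda\|^2+C_\eta\|\sigma^q(\Delta,\pi)v_\lambda\|^2.$$
Let $\lambda\to0$ and then $\eta\to0$. We find $\pi(a)v=0$ for all $a\in\J$. Taking $a=t^jY\alpha_\lambda(e)$ with $Y\in\F^j$, and letting $\lambda\to0$, gives $\diff\pi([Y]_{j,x})v=0$. So $v$ is invariant, and therefore zero. By Theorem \ref{HN}, (1) holds.
\end{proof}

\begin{example}
For a compact filtered manifold and a positive Rockland operator we recover the theorem of \cite{Cren}. For a non-compact one we obtain $\Sigma(T_HM)\rtimes\R\cong C_0^*(T_HM)$, which answers for osculating groupoids the question raised there. For arbitrary H\"ormander fields of weight one we may take the Dirichlet or the Neumann realization of $1+\sum Y_i^*Y_i$ on any open set, with no regularity of the boundary.
\end{example}

Takai duality \cite[Thm. 7.9.3]{Pedersen} now extends the Morita equivalences of \cite{DS1,Ewert} to singular filtrations.

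\begin{corollary}
For every $(M,\F)$ we have
$$J_\F(M)\rtimes_\alpha\R^*_+\cong\Psi^*_\F(M)\otimes\K(L^2\R),\qquad C^*_0(\mathcal T\F)\rtimes_\alpha\R^*_+\cong\Sigma_\F(M)\otimes\K(L^2\R).$$
\end{corollary}

\begin{corollary}
Let $\Lambda_1,\Lambda_2$ come from two operators satisfying the conditions of Theorem \ref{main}, possibly of different orders, with actions $\beta^1,\beta^2$. Then $w_s=\Lambda_1^{\ii s}\Lambda_2^{-\ii s}$ is a strictly continuous unitary $\beta^2$-cocycle in $\m(\Psi^*_\F(M))$, and $\beta^1_s=\Ad w_s\circ\beta^2_s$.
\end{corollary}

\begin{proof}
The algebraic identities are immediate, and $w_s=(t\Lambda_1)^{\ii s}(t\Lambda_2)^{-\ii s}\in\m(J)$. By Lemma \ref{cont} and the continuity of $\beta^2$, we have $w_hS\to S$ as $h\to0$ for all $S\in\Psi^*$, and hence also $Sw_h^*\to S$. It remains to show that
$$S'=\Lambda_1^{\ii s}S\Lambda_2^{-\ii s}=w_s\beta^2_s(S)=\beta^1_s(S)w_s$$
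belongs to $B_{\Lambda_1}=\Psi^*$. The last two expressions give (L1) and (L2). Moreover
$$\Lambda_1^{\ii h}S'\Lambda_1^{-\ii h}=\Lambda_1^{\ii s}\big(\Lambda_1^{\ii h}S\Lambda_2^{-\ii h}\big)\Lambda_2^{-\ii s}w_h^*.$$
By Lemma \ref{cont} this differs from $S'w_h^*$ by $o(1)$ as $h\to0$, and $S'w_h^*=w_s\beta_s^2(S)w_h^*\to S'$. This gives (L3).
\end{proof}

We end with K-theory. Theorem \ref{main} and the Connes--Thom isomorphism \cite{Connes} give
$$K_j(\Psi^*_\F(M))\cong K_{j+1}(J_\F(M)),\qquad K_j(\Sigma_\F(M))\cong K_{j+1}(C^*_0(\mathcal T\F)).$$
For compact filtered manifolds these groups are those of the classical calculus \cite{Cren}. This is no longer so when the ranks jump.

\begin{example}\label{circle}
On $M=\R/2\pi\Z$, give $\sin x\,\partial_x$ the weight $1$ and $\partial_x$ the weight $2$. These two fields form a frame, and the osculating groups are abelian. The Helffer--Nourrigat cone is the set of limits of $(x,t\zeta\sin x,t^2\zeta)$ as $t\to0$, namely
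$$\Omega=\{(x,\ell_1,\ell_2)\in M\times\R^2:\ell_2\sin x=0\}.$$
By Theorem \ref{reps}, the Fourier transform of amplitudes identifies $A/I$ with $C_0(\Omega)$. Hence $C^*_0(\mathcal T\F)\cong C_0(\Gamma\times\R)$, where $\Gamma=\Omega\cap\{\ell_1^2+\ell_2^2=1\}$. The set $\Gamma$ is the union of the two circles $M\times\{(\pm1,0)\}$ and the two circles $\{0,\pi\}\times\mathbb S^1$. It is a connected graph with $4$ vertices and $8$ edges, so
$$K_1(\Sigma_\F(M))\cong K^1(\Gamma)\cong\Z^5.$$
The group $K_1(\Psi^*_\F(M))$ is the kernel of the index map $\Z^5\to\Z$, and has rank at least $4$. In the classical calculus of the circle, both $K_1$ groups have rank at most $2$.
\end{example}

Thus neither $\Sigma_\F(M)$ nor $\Psi^*_\F(M)$ is in general KK-equivalent to its classical counterpart, although the crossed product description holds for every singular filtration.

\begin{thebibliography}{99}

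\bibitem{AMY} I. Androulidakis, O. Mohsen and R. Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture}, arXiv:2201.12060.

\bibitem{AS} I. Androulidakis and G. Skandalis, \emph{The holonomy groupoid of a singular foliation}, J. Reine Angew. Math. 626 (2009), 1--37.

\bibitem{Connes} A. Connes, \emph{An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\R$}, Adv. Math. 39 (1981), 31--55.

\bibitem{Cren} C. Cren, \emph{Filtered calculus and crossed products by $\R$-actions}, arXiv:2308.13532.

\bibitem{CrenHN} C. Cren, \emph{Stratification of the Helffer--Nourrigat cone}, arXiv:2512.11434.

\bibitem{DH} S. Dave and S. Haller, \emph{The heat asymptotics on filtered manifolds}, J. Geom. Anal. 30 (2020), 337--389.

\bibitem{DS1} C. Debord and G. Skandalis, \emph{Adiabatic groupoid, crossed product by $\R^*_+$ and pseudodifferential calculus}, Adv. Math. 257 (2014), 66--91.

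\bibitem{DS2} C. Debord and G. Skandalis, \emph{Pseudodifferential extensions and adiabatic deformation of smooth groupoid actions}, Bull. Sci. Math. 139 (2015), 750--776.

\bibitem{Ewert} E. Ewert, \emph{Pseudodifferential operators on filtered manifolds as generalized fixed points}, J. Noncommut. Geom. 17 (2023), 333--383.

\bibitem{LR} N. P. Landsman and B. Ramazan, \emph{Quantization of Poisson algebras associated to Lie algebroids}, Contemp. Math. 282 (2001), 159--192.

\bibitem{Landstad} M. B. Landstad, \emph{Duality theory for covariant systems}, Trans. Amer. Math. Soc. 248 (1979), 223--267.

\bibitem{MohsenFC} O. Mohsen, \emph{Differential operators on $C^*$-algebras and applications to smooth functional calculus and Schwartz functions on the tangent groupoid}, arXiv:2210.08670.

\bibitem{MohsenMicro} O. Mohsen, \emph{Microlocal maximal hypoellipticity from the geometric viewpoint: I}, arXiv:2601.22122.

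\bibitem{Pedersen} G. K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{vEY} E. van Erp and R. Yuncken, \emph{A groupoid approach to pseudodifferential calculi}, J. Reine Angew. Math. 756 (2019), 151--182.

\end{thebibliography}

\end{document}
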